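\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\tr}{\mathbf t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Birefringent Kerr media with multiphoton absorption]{Determination of a birefringent Kerr medium with multiphoton absorption from one boundary patch at one frequency}
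\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-harmonic Maxwell equations in a smooth Kerr medium with $K$-photon absorption, $K\ge5$. Permittivity and permeability are two different anisotropic tensors, whose birefringence is below an absolute constant. We prove that small-amplitude measurements at one frequency, on any open part of the boundary, determine the manifold, both tensors and all nonlinear susceptibilities up to a single diffeomorphism. No admissibility, analyticity or genericity is assumed. The main step is a density theorem for products of four solutions of the linear system.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented, smooth $3$-manifold with nonempty boundary. In the absence of charges and currents, the electric and magnetic fields $\mathcal E,\mathcal H$ ($1$-forms) and the fluxes $\mathcal D,\mathcal B$ ($2$-forms) obey
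$$
\p_t\mathcal B+d\mathcal E=0,\qquad \p_t\mathcal D-d\mathcal H=0.
$$
A positive definite permittivity is the Hodge star $*_g$ of a Riemannian metric $g$, and a positive definite permeability is the Hodge star $*_h$ of a second metric $h$. If $g$ and $h$ are conformal, the medium has \emph{scalar impedance}. Otherwise the speed of light depends on polarization, as it does in a crystal, and the medium is \emph{birefringent}. For time dependence $e^{-i\omega t}$, $\omega>0$, and an intensity-dependent response, the complex amplitudes satisfy
\begin{equation}\label{eq:NL}
\begin{cases}
dE=i\omega\big(*_hH+\mathcal M_{NL}(H)\big),\\
dH=-i\omega\big(*_gE+\mathcal P_{NL}(E)\big).
\end{cases}
\end{equation}

We allow the nonlinear terms to be anisotropic too. Let $\Sym^k$ be the $k$-th symmetric power of $T^*M\otimes\C$, with the symmetric product written as juxtaposition. A \emph{susceptibility of order $k$} is a smooth field $a$ of Hermitian forms on $\Sym^k$ with values in $3$-forms. It defines a $2$-form $P_a(E)$ by
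$$
P_a(E)\wedge\overline F=a(E^k,E^{k-1}F)\qquad\text{for all $1$-forms }F.
$$
The basic example is a real function times $|E|_g^{2k-2}*_gE$, and $k=2$ is the Kerr law. We take
\begin{equation}\label{eq:law}
\mathcal P_{NL}=\sum_{k\ge2}P_{a_k}+iP_\beta,\qquad \mathcal M_{NL}=\sum_{k\ge2}P_{b_k}.
\end{equation}
Here the sums are finite, $a_k,b_k$ are arbitrary susceptibilities of order $k$, and $\beta$ is a susceptibility of order $K\ge2$. The medium has \emph{$K$-photon absorption} if $\beta$ is positive definite on $M$. A lossless Kerr term together with $K$-photon absorption is a standard description of a transparent dielectric, $K$ being the number of photons needed to cross the band gap. For fused silica at $800$ nm one has $K=6$; see \cite{CM}.

\subsection{Direct problem}
Let $\tr$ denote the pullback of forms to $\p M$. Fix a nonempty open set $\Gamma\subset\p M$, and let $\cF$ be the space of smooth complex $1$-forms on $\p M$ with compact support in $\Gamma$. We call $\omega$ \emph{nonresonant} if the linear system
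\begin{equation}\label{eq:lin}
dE=i\omega*_hH,\qquad dH=-i\omega*_gE
\end{equation}
has no nonzero solution with $\tr E=0$. This excludes a discrete set of frequencies, and we assume it throughout. For $f\in\cF$ we write $u_f=(E_f,H_f)$ for the solution of \eqref{eq:lin} with $\tr E_f=f$. The following standard statement serves to define the data.

\begin{Theorem}\label{thm:direct}
There are $\epsilon,C>0$ such that, for $f\in\cF$ with $\|f\|_{H^3(\p M)}<\epsilon$, the system \eqref{eq:NL} has exactly one solution with $\tr E=f$ and $\|(E,H)\|_{H^2(M)}\le C\|f\|_{H^3(\p M)}$.
\end{Theorem}

\subsection{Inverse problem}
For such $f$ we define the \emph{local admittance map} and the \emph{absorbed power} by
$$
\Lambda(f)=\tr H|_\Gamma,\qquad \Pi(f)=-\Re\int_\Gamma\overline f\wedge\Lambda(f).
$$
Neither changes when the medium is transported by a diffeomorphism fixing $\Gamma$. The inverse problem asks whether this is the only ambiguity. Below, $\delta_0>0$ is an absolute constant, fixed in Section~\ref{sec:weights}.\medskip

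\noindent{\bf Definition.} We call $(M,g,h)$ \emph{weakly birefringent} if, at each point, the largest eigenvalue of $h$ relative to $g$ is at most $1+\delta_0$ times the smallest.\medskip

The condition is pointwise and involves no derivatives. It places no restriction on $M$, on $g$, on the conformal factor between the metrics, or on $\omega$. It holds for every medium with scalar impedance, and for every nonmagnetic body in $\R^3$ whose principal permittivities at each point are within a factor $1+\delta_0$ of one another.

In our main theorem, $\Gamma$ is a common open subset of two boundaries, with the same boundary orientation.

\begin{Theorem}\label{thm:main}
Let $K\ge5$, and let $(M_j,g_j,h_j,a_k^{(j)},b_k^{(j)},\beta_j)$, $j=1,2$, be smooth media with $K$-photon absorption. Let $\omega>0$ be nonresonant for both. Suppose that the first medium is weakly birefringent.

{\rm(i)} If $\Pi_1(f)=\Pi_2(f)$ for all small $f\in\cF$, then there are a diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_\Gamma=\operatorname{Id}$ and a constant $c>0$ such that
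$$
\Phi^*g_2=c^2g_1,\qquad \Phi^*h_2=c^{-2}h_1,\qquad \Phi^*\beta_2=\beta_1.
$$

{\rm(ii)} If $\Lambda_1(f)=\Lambda_2(f)$ for all small $f\in\cF$, then in addition $c=1$, $\Phi^*a^{(2)}_k=a^{(1)}_k$ and $\Phi^*b^{(2)}_k=b^{(1)}_k$ for all $k$.
\end{Theorem}

The second medium may be arbitrarily birefringent. The proof rests on a theorem about the linear system.

\begin{Theorem}\label{thm:density}
Let $(M,g,h)$ be weakly birefringent. Let $a\in L^2$ and $b\in L^\infty$ be fields of complex $4$-linear forms on $T^*M\otimes\C$, each symmetric in its first two and in its last two arguments. If
\begin{equation}\label{eq:orth}
\int_M\big[a(E_1,E_2,E_3,E_4)+b(H_1,H_2,H_3,H_4)\big]\,d\Vol_g=0
\end{equation}
for all solutions $(E_j,H_j)$ of \eqref{eq:lin} with $\tr E_j\in\cF$, then $a=b=0$.
\end{Theorem}

When the linear medium is known, no absorption is needed.

\begin{Corollary}\label{cor:kerr}
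Let $(M,g,h)$ be a given weakly birefringent medium and let $\beta=0$. Then $\Lambda$ determines all $a_k$ and $b_k$.
\end{Corollary}

Assylbekov and Zhou \cite{AZ} determined scalar linear and Kerr coefficients from data on the whole boundary of a known admissible manifold. For related nonlinear problems in Euclidean domains see \cite{AZ2,Ca,Lu}. In \cite{AZ} the linear coefficients come from the linear theory \cite{OPS,KSaU}, which requires scalar impedance and a known conformal class. Scalar impedance is also assumed in the time-domain result \cite{KLS}. For two independent tensors, Holman and Torega \cite{HT} studied determination at the boundary. The smooth anisotropic Calder\'on problem was recently solved in \cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended that result to magnetic Schr\"odinger operators and proved density of products of two solutions. In those works the principal part is governed by one metric, whereas \eqref{eq:lin} couples two metrics with different complex characteristic cones. We know of no earlier global uniqueness theorem at one frequency for smooth, nonanalytic birefringent media. Our proof does not use \cite{OAI,CFKU}.

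Here the nonlinearity is used to recover the linear coefficients. We place four Carleman weights at the vertices of a tetrahedron, so that their sum has a strict interior maximum. The conditions involved are open, and therefore the same weights work for $g$ and for $h$. This gives Theorem~\ref{thm:density}. The absorbed power determines the $L^2$ norms of sums of products of $K$ electric fields. We spend $K-1\ge4$ factors on concentrating at a point of $M_1$, and the last factor identifies the corresponding point of $M_2$.

Several ingredients have precedents. Products of four solutions were used on transversally anisotropic manifolds in \cite{FO,LLLS}. Our weights are convexified conformal images of the logarithmic weight of \cite{KSjU}; see also \cite{DKSaU}. The propagation of local vanishing by Runge approximation follows \cite{DKSjU}. Points are matched through evaluation functionals in \cite{LLS} and in the study of $L^p$ isometries of spaces of holomorphic functions \cite{DNWZ}. For isometries of solution spaces when $p$ is not an even integer, see \cite{Ko}.

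Two restrictions remain. The constant $\delta_0$ is small, and we do not compute it. Also, we do not recover $(M,g,h)$ from a purely cubic nonlinearity, or when $K\le4$.

Section~\ref{sec:prelim} collects the linear tools. Sections~\ref{sec:direct} and~\ref{sec:asymp} treat the direct problem and the small-amplitude expansion of the data. In Section~\ref{sec:I} we recover $(M,g,h)$, assuming Theorem~\ref{thm:density}, which is proved in Section~\ref{sec:CGO}. Section~\ref{sec:II} recovers the susceptibilities. The appendix constructs solutions with prescribed jets.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_U$ for the $L^2$ norm on a set $U$, and $M^\circ$ for the interior of $M$.

\subsection{The linear system}
For a smooth function $\sigma\ge0$, which is zero except in the extension introduced below, set
$$
\cL(E,H)=\big(dH+(i\omega-\sigma)*_gE,\ dE-i\omega*_hH\big).
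$$
We pair $u=(E,H)$ with a pair of $2$-forms $J=(J_1,J_2)$ by $\langle u,J\rangle=\int (E\wedge J_1+H\wedge J_2)$. For $v=(E',H')$, Stokes' theorem gives
\begin{equation}\label{eq:green}
\langle u,\cL v\rangle-\langle v,\cL u\rangle=\int_{\p M}\tr(E'\wedge H-E\wedge H').
\end{equation}
Where $\sigma=0$, the equation $\cL u=J$ implies the overdetermined elliptic system
\begin{equation}\label{eq:divcurl}
\begin{aligned}
dE&=J_2+i\omega*_hH,&\quad i\omega\,d*_gE&=dJ_1,\\
dH&=J_1-i\omega*_gE,& -i\omega\,d*_hH&=dJ_2.
\end{aligned}
\end{equation}
If $\tr E=0$, then also $-i\omega\,\tr(*_hH)=\tr J_2$. We use three standard facts \cite{Le,Sc}.
\begin{itemize}
\item[(L1)] If $\cL u=0$, $\tr E=0$ has only the zero solution, then for each $J\in L^2$ the problem $\cL u=J$, $\tr E=0$ has a unique weak solution $u=\cG J$, and $\cG$ is bounded on $L^2$.
\item[(L2)] In that case $\cG$ is bounded on $H^k$ for all integers $k\ge0$. A weak solution of $\cL u=0$, $\tr E=0$ in a relatively open set is smooth up to the boundary, and its $C^k$ norms on compact subsets are bounded by its $L^2$ norm. In the interior the $H^{-1}$ norm suffices. These are the div--curl estimates for $g$ and for $h$, applied to \eqref{eq:divcurl}.
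\item[(L3)] A solution of \eqref{eq:lin} in a connected open set is zero if it vanishes on a nonempty open subset.
\end{itemize}

\subsection{Runge approximation}\label{sec:runge}
Push a small part of $\Gamma$ outward. This gives a smooth compact connected manifold $N\supset M$ such that $\overline{N\setminus M}\cap M$ is a compact subset of $\Gamma$. Extend $g,h$ to $N$. Choose a ball $U_0\Subset N^\circ\setminus M$ and a nonzero $\sigma\ge0$ in $C_c^\infty(U_0)$.

If $\cL u=0$ on $N$ and $\tr E=0$, then the real part of $\int_Nd(\overline E\wedge H)=0$ gives $\sigma E=0$, and (L3) gives $u=0$. So $\cG$ exists on $N$, and it is symmetric by \eqref{eq:green}. If $J$ is smooth and supported in $U_0$, then $\cG J|_M=u_f$ for some $f\in\cF$.

\begin{Lemma}\label{lem:runge}
Let $W\subset N^\circ$ be a connected open set containing $U_0$, and let $J\in L^2$ vanish outside $W$. There are smooth $J_n$ supported in $U_0$ such that $\cG J_n\to\cG J$ with all derivatives on compact subsets of $N\setminus\overline W$.
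\end{Lemma}
\begin{proof}
Let $J'\in L^2$ vanish on $W$ and annihilate all fields with smooth sources in $U_0$. By symmetry $\cG J'=0$ on $U_0$, and hence on $W$ by (L3). Thus $\langle\cG J,J'\rangle=\langle\cG J',J\rangle=0$. The Hahn--Banach theorem gives approximation in $L^2(N\setminus W)$, and (L2) finishes the proof.
\end{proof}

For $x\in M$, let $\cV(x)$ be the space of linear functionals on $\cF$ of the form $f\mapsto E_f(X)$ with $X\in T_xM\otimes\C$. The next lemma holds for any $g,h$ and is proved in the appendix.

\begin{Lemma}\label{lem:jets}
{\rm(a)} Take coordinates centered at an interior point, and let $m\in\{0,1,2\}$. Let $p,q$ be complex homogeneous polynomials of degree $m+1$, harmonic for $g(0)$ and $h(0)$ respectively. Then $u_f=(dp,dq)+O(|x|^{m+1})$ for some $f\in\cF$.

{\rm(b)} The dimension of $\cV(x)$ is $3$ for $x\in M^\circ\cup\Gamma$ and $1$ otherwise. For distinct points $x_1,\dots,x_n$, the sum of the spaces $\cV(x_i)$ is direct.
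\end{Lemma}

\subsection{A Carleman estimate}
Let $D\subset\R^3$ be compact, and let $g$ be a metric near $D$. A real function $\varphi$, smooth near $D$, is a \emph{Carleman weight} for $g$ on $D$ if at each point of $D$ we have $X:=\nabla\varphi\ne0$ and
\begin{equation}\label{eq:weight}
\nabla^2\varphi(X,X)+\nabla^2\varphi(Y,Y)>0\qquad\text{whenever }Y\perp X,\ |Y|=|X|.
\end{equation}
This condition is conformally invariant, and it is stable under $C^1$-small changes of $g$.

\begin{Lemma}\label{lem:carleman}
For such $\varphi$, all large $\tau$ and all smooth $1$-forms $E$ supported in $D$,
$$
\tau^{1/2}\|e^{\tau\varphi}E\|\le C\|e^{\tau\varphi}dE\|+C\|e^{\tau\varphi}d*_gE\|.
$$
\end{Lemma}
\begin{proof}
Put $P_\tau=e^{\tau\varphi}\Delta_ge^{-\tau\varphi}$ and $L_\tau=(\tau^2-\Delta_{\R^3})^{1/2}$. H\"ormander's estimate \cite[Theorem~8.3.1]{Ho} states that $\tau^{1/2}\|L_\tau w\|\le C\|P_\tau w\|$ for functions $w$ supported in a neighborhood of $D$. For $w$ supported in $D$, apply it to $\chi L_\tau^{-1}w$, where $\chi$ is a cutoff equal to $1$ near $D$. The commutators $[L_\tau,\chi]$ and $[P_\tau,\chi L_\tau^{-1}]$ are bounded on $L^2$ uniformly in $\tau$. Absorbing them gives
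$$
\tau^{1/2}\|w\|\le C\|L_\tau^{-1}P_\tau w\|.
$$
The Hodge Laplacian has scalar principal part. So $\Delta_g$ of each component of $E$ is a sum of first order operators applied to $dE$, $d*_gE$ and $E$. For a first order operator $Q$ we have $\|L_\tau^{-1}e^{\tau\varphi}QF\|\le C\|e^{\tau\varphi}F\|$. The term containing $E$ is absorbed for large $\tau$.
\end{proof}

\section{Well-posedness of the direct problem}\label{sec:direct}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
We use a contraction argument, as in \cite{AZ}. In this section and the next, $\cG$ is the solution operator on $M$. Extending $f$ to $M$ and using (L2), we get $\|u_f\|_{H^2}\le C_0\|f\|_{H^3}$. The boundary value problem is equivalent to
\begin{equation}\label{eq:fixed}
u=u_f+\cG\mathcal N(u),\qquad\mathcal N(u)=\big(-i\omega\mathcal P_{NL}(E),\,i\omega\mathcal M_{NL}(H)\big).
\end{equation}
The space $H^2(M)$ is an algebra, and $\mathcal N$ is a polynomial in $u,\overline u$ whose terms have degree at least three. So $\cG\mathcal N$ has Lipschitz constant $O(r^2)$ on the ball of radius $r\le1$ in $H^2$. For small $f$, the right side of \eqref{eq:fixed} is therefore a contraction of the ball of radius $2C_0\|f\|_{H^3}$.
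\end{proof}

\section{Asymptotics of the admittance map}\label{sec:asymp}

Fix $f\in\cF$ and let $s>0$ be small. By \eqref{eq:fixed}, the solution with boundary value $sf$ is $su_f+O(s^3)$ in $H^2$.

\begin{Proposition}\label{prop:power}
We have $\displaystyle\lim_{s\to0}s^{-2K}\Pi(sf)=\omega\int_M\beta(E_f^K,E_f^K)$.
\end{Proposition}
\begin{proof}
The forms $P_{a_k}(E)\wedge\overline E$ and $P_{b_k}(H)\wedge\overline H$ are real. Hence a solution of \eqref{eq:NL} satisfies $\Re\,d(\overline E\wedge H)=-\omega\beta(E^K,E^K)$. Integrate over $M$ and let $s\to0$.
\end{proof}

\begin{Proposition}\label{prop:next}
Let two media have the same $M,g,h,\beta$ and $\Lambda$, and the same $a_k,b_k$ for $k<m$. Put $a=a_m^{(1)}-a_m^{(2)}$ and $b=b_m^{(1)}-b_m^{(2)}$. Then
\begin{equation}\label{eq:energy}
\int_M\big[a(E_f^m,E_f^m)+b(H_f^m,H_f^m)\big]=0,\qquad f\in\cF.
\end{equation}
\end{Proposition}
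\begin{proof}
The solutions $u_1,u_2$ with boundary value $sf$ satisfy
$$
u_1-u_2=\cG\big(\mathcal N_1(u_1)-\mathcal N_1(u_2)\big)+\cG(\mathcal N_1-\mathcal N_2)(u_2).
$$
The first term is $O(s^2\|u_1-u_2\|_{H^2})$. So $s^{1-2m}(u_1-u_2)$ converges in $H^2$ to
$$
v=(E',H')=\cG\big(-i\omega P_a(E_f),\,i\omega P_b(H_f)\big).
$$
We have $\tr E'=0$ on $\p M$ and $\tr H'=0$ on $\Gamma$. By \eqref{eq:green}, $\langle u_{\overline f},\cL v\rangle=0$. Since $u_{\overline f}=(\overline{E_f},-\overline{H_f})$, this is \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Part I}\label{sec:I}

We assume Theorem~\ref{thm:density} for now, and suppose that $\Pi_1=\Pi_2$. Write $E_f$ and $\widetilde E_f$ for the linear electric fields in the first and second medium.

\subsection{Concentration at a point}
\begin{Lemma}
There is $C>0$ such that for every $x\in M_1$ some finite positive measure $\nu$ on $M_2$ satisfies
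\begin{equation}\label{eq:measure}
C^{-1}|E_f(x)|_{g_1}^2\le\int_{M_2}|\widetilde E_f|_{g_2}^2\,d\nu\le C|E_f(x)|_{g_1}^2,\qquad f\in\cF.
\end{equation}
The masses of all such measures are uniformly bounded.
\end{Lemma}
\begin{proof}
Insert $f=\sum_{i=1}^{2K}z_if_i$ in Proposition~\ref{prop:power} and compare coefficients of $z_1\cdots z_K\overline z_{K+1}\cdots\overline z_{2K}$. It follows that
\begin{equation}\label{eq:isometry}
\int_{M_1}\beta_1(QE_f,QE_f)=\int_{M_2}\beta_2(\widetilde Q\widetilde E_f,\widetilde Q\widetilde E_f)
\end{equation}
whenever $Q$ is a finite sum of products of $K-1$ fields $E_{f_i}$, and $\widetilde Q$ is the same expression in the $\widetilde E_{f_i}$. The symmetric algebra has no zero divisors. By compactness, the two integrands are therefore comparable to $|Q|^2|E_f|^2d\Vol_{g_1}$ and $|\widetilde Q|^2|\widetilde E_f|^2d\Vol_{g_2}$.

The sections $Q$ are dense in $L^2(M_1;\Sym^{K-1})$. Indeed, take an annihilating field of symmetric forms and insert $K-5$ fixed electric fields. By Theorem~\ref{thm:density} the resulting $4$-linear form vanishes. By Lemma~\ref{lem:jets}(a) electric fields provide local frames, so the annihilator vanishes.

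We can thus choose $Q_n$ with $|Q_n|^2d\Vol_{g_1}\to\delta_x$ weakly. Put $\nu_n=|\widetilde Q_n|^2d\Vol_{g_2}$. By Lemma~\ref{lem:jets}(b), there are finitely many fields $\widetilde E_f$ with no common zero on $M_2$. Using these in \eqref{eq:isometry} bounds the masses of the $\nu_n$, and any weak limit satisfies \eqref{eq:measure}. The same fields bound the mass of any measure satisfying \eqref{eq:measure}.
\end{proof}

\subsection{The local diffeomorphism}
By \eqref{eq:measure}, $E_f(x)=0$ if and only if $\widetilde E_f$ vanishes on $\supp\nu$. With Lemma~\ref{lem:jets}(b), this shows that $\supp\nu$ has at most three points and that
\begin{equation}\label{eq:sum}
\cV_1(x)=\bigoplus_{y\in\supp\nu}\cV_2(y).
\end{equation}
For $p\in\Gamma$, the functionals $f\mapsto f(X)$ with $X\in T_p\Gamma$ lie in both $\cV_1(p)$ and $\cV_2(p)$. Lemma~\ref{lem:jets}(b) therefore gives
\begin{equation}\label{eq:notGamma}
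\cV_2(p)\not\subset\cV_1(x),\qquad \cV_1(p)\not\subset\cV_2(y)\qquad(x\in M_1^\circ,\ y\in M_2^\circ).
\end{equation}

Let $\Omega$ be the set of $x\in M_1^\circ$ such that $\cV_1(x)=\cV_2(y)$ for some $y\in M_2^\circ$. This $y$ is unique, and we call it $\Phi(x)$. The map $\Phi$ is injective. By \eqref{eq:sum}, an interior point $x$ lies in $\Omega$ exactly when $\supp\nu$ meets $M_2^\circ$, and then $\supp\nu=\{\Phi(x)\}$.

Let $x_n\to x$ with $x_n\in M_1^\circ$, and let $\nu_n$ satisfy \eqref{eq:measure} at $x_n$. Along a subsequence, $\nu_n$ converges to a measure $\nu$ satisfying \eqref{eq:measure} at $x$. Each point of $\supp\nu$ is then a limit of points of $\supp\nu_n$. Taking $x\in\Omega$, we see that $\Omega$ is open and $\Phi$ is continuous. Next take $x=p\in\Gamma$. Since $\cV_1(p)\cap\cV_2(p)\neq0$, we have $p\in\supp\nu$. So $\supp\nu_n$ meets $M_2^\circ\cup\Gamma$ for large $n$. It does not meet $\Gamma$, by \eqref{eq:notGamma}. Hence $\Omega\ne\emptyset$.

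Fix $x_0\in\Omega$, and choose $f_1,f_2,f_3$ so that the $E_{f_i}(x_0)$ form a basis. Then so do the $\widetilde E_{f_i}(\Phi(x_0))$. Write locally
$$
E_f=\sum_ic_i^fE_{f_i},\qquad\widetilde E_f=\sum_i\widetilde c_i^f\widetilde E_{f_i}.
$$
The definition of $\Phi$ gives $c^f=\widetilde c^f\circ\Phi$. By Lemma~\ref{lem:jets}(a), we can choose $f$ so that $\widetilde E_f$ vanishes at $\Phi(x_0)$ with invertible derivative. A real linear function of $\widetilde c^f$ is then a chart, so $\Phi$ is smooth. The same choice in $M_1$ shows that $d\Phi$ is injective. Thus $\Phi$ is a local diffeomorphism, and
$$
\Phi^*\widetilde E_f=TE_f\quad\text{on }\Omega,
$$
where $T$ is a smooth invertible complex matrix field independent of $f$.

\subsection{The material parameters}
Work in oriented coordinates centered at a point of $\Omega$, and pull back the second system by $\Phi$. The two systems read
$$
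\curl E=i\omega\mu H,\quad\curl H=-i\omega\varepsilon E,\qquad
\curl\widetilde E=i\omega\widetilde\mu\widetilde H,\quad\curl\widetilde H=-i\omega\widetilde\varepsilon\widetilde E.
$$
The four matrices are real, symmetric and definite. (The last two are negative if $\Phi$ reverses orientation.) We call $\zeta\in\C^3\setminus\{0\}$ \emph{$\varepsilon$-null} if $\zeta\cdot\varepsilon\zeta=0$. The null cone is an irreducible quadric. So a quadratic form vanishing on a nonempty open part of it is a multiple of $\varepsilon$, and a matrix having all null vectors as eigenvectors is scalar. All jets used below are supplied by Lemma~\ref{lem:jets}(a).

For solutions with $E(0)=0$, the matrices $\p_iE_j(0)$ fill the hyperplane $\varepsilon^{ij}\p_iE_j=0$. Indeed, $m=1$ gives its symmetric elements, and $m=0$ gives an arbitrary curl. Since $\operatorname{div}(\widetilde\varepsilon TE)=0$, it follows that $\widetilde\varepsilon T$ is a multiple of $\varepsilon$. This holds at every point, so
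$$
E=\alpha S\widetilde E,\qquad S=\varepsilon^{-1}\widetilde\varepsilon,
$$
with a nonvanishing function $\alpha$.

Take $\widetilde E=(\zeta\cdot x)^2\zeta+O(|x|^3)$, where $\zeta$ is $\widetilde\varepsilon$-null. At the origin, the equation $\curl\mu^{-1}\curl E=\omega^2\varepsilon E$ gives $\zeta\times\mu^{-1}(\zeta\times S\zeta)=0$. Hence $\zeta\times S\zeta=t(\zeta)\mu\zeta$ for a scalar $t(\zeta)$. Suppose $t\not\equiv0$. Then $\zeta\cdot\mu\zeta$ and $S\zeta\cdot\mu\zeta$ vanish on an open part of the cone. So $\mu$, and then $\widetilde\varepsilon\varepsilon^{-1}\widetilde\varepsilon$, are multiples of $\widetilde\varepsilon$, and $S$ is scalar. If $t\equiv0$, then $S$ is scalar as well. Therefore
$$
\widetilde\varepsilon=c\,\varepsilon,\qquad\widetilde E=\lambda E,\qquad
\widetilde H=\widetilde\mu^{-1}\big(\lambda\mu H+(i\omega)^{-1}\nabla\lambda\times E\big),
$$
with nonvanishing functions $c$ and $\lambda$.

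Now take $(E,H)=((\zeta\cdot x)\zeta,0)+O(|x|^2)$, where $\zeta$ is $\varepsilon$-null. From $\curl\widetilde H(0)=0$ we see that $\nabla\lambda\times\zeta$ is a multiple of $\widetilde\mu\zeta$. If $\nabla\lambda\ne0$, we could choose $\zeta$ with $\nabla\lambda\times\zeta\ne0$ and $\nabla\lambda\cdot\widetilde\mu\zeta\neq0$, which is a contradiction. So $\lambda$ is locally constant.

Finally take $(E,H)=(0,(\zeta\cdot x)\zeta)+O(|x|^2)$, where $\zeta$ is $\mu$-null. We get $\zeta\times\widetilde\mu^{-1}\mu\zeta=0$, so $\widetilde\mu^{-1}\mu$ is a scalar function $c'$. The equation for $\curl\widetilde H$ becomes $\nabla c'\times H=i\omega(c'-c)\varepsilon E$. The values of $E$ and $H$ at a point are arbitrary, so $c'=c$ and $\nabla c=0$. On a component $\Omega_0$ of $\Omega$ we have thus found nonzero constants $c\in\R$ and $\lambda\in\C$ with
\begin{equation}\label{eq:local}
\Phi^*g_2=c^2g_1,\quad\Phi^*h_2=c^{-2}h_1,\quad\Phi^*\widetilde E_f=\lambda E_f,\quad\Phi^*\widetilde H_f=c\lambda H_f.
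\end{equation}

\subsection{The global diffeomorphism}
Suppose that $x_n\in\Omega_0$ and $(x_n,\Phi(x_n))\to(x,y)\in M_1\times M_2$. By \eqref{eq:local}, $|\widetilde E_f(y)|_{g_2}=|\lambda/c|\,|E_f(x)|_{g_1}$ for all $f$. So $\cV_1(x)=\cV_2(y)$. If one of $x,y$ is interior, then so is the other, by Lemma~\ref{lem:jets}(b) and \eqref{eq:notGamma}. It follows that $\Omega_0$ is closed in $M_1^\circ$ and $\Phi(\Omega_0)$ is closed in $M_2^\circ$. Hence $\Phi$ is an isometry of $(M_1^\circ,c^2g_1)$ onto $(M_2^\circ,g_2)$.

This isometry extends to the metric completions $M_1,M_2$. The extension and its inverse are smooth, because they intertwine the inward normal flows near the boundaries.

Taking traces in \eqref{eq:local} gives $\Phi^*f=\lambda f$ for all $f\in\cF$. Choosing $f$ with small support and nonzero at $p\in\Gamma$, we get $\Phi(p)=p$. Hence $\lambda=1$. Moreover $\Phi$ preserves orientation, so $c>0$.

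If $\Lambda_1=\Lambda_2$, the terms linear in $f$ give $(c-1)\,\tr H_f=0$ on $\Gamma$. Now $d\,\tr H_f=-i\omega\,\tr(*_{g_1}E_f)$, and this is not identically zero on $\Gamma$ for some $f$, by Lemma~\ref{lem:jets}(b). So $c=1$.

\section{Construction of CGO solutions}\label{sec:CGO}

We work on the extension $N$ of Section~\ref{sec:runge}, and construct complex geometrical optics (CGO) solutions whose fourfold products concentrate at a point.

\subsection{The weights}\label{sec:weights}
All constants in this subsection are absolute. Let $o=(0,0,1)$. Let $z$ be a M\"obius map of $\{x_3>0\}$ onto $\{|z|<r_0\}$ such that $z(o)=0$ and $dz(o)$ is a positive multiple of the identity. Here $r_0\le1/2$. For a unit vector $y$, put
$$
\varphi_y(x)=|z(x)-y|^{-1/2}-1,\qquad x_3\ge0.
$$
Then $|\varphi_y|\le1$, $\varphi_y(o)=0$, and $d\varphi_y(o)=c_0y$ with $c_0>0$. Also $\varphi_y$ has a limit $\varphi_y(\infty)$, uniformly in $y$. For $F(r)=r^{-1/2}$ we have $F''+F'/r>0$. By conformal invariance, $\varphi_y$ is therefore a Euclidean Carleman weight on compact subsets of $\{x_3\ge0\}$.

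Let $y_1,\dots,y_4$ be the vertices of a regular tetrahedron in the unit sphere. Then $\sum y_j=0$ and $\sum(y_j\cdot z)^2=\frac43|z|^2$. Since
$$
\varphi_y=\tfrac12y\cdot z-\tfrac14|z|^2+\tfrac58(y\cdot z)^2+O(|z|^3),
$$
the sum of the four weights is $-\frac16|z|^2+O(|z|^3)$. We fix $r_0$ so small that
\begin{equation}\label{eq:peak}
\sum_{j=1}^4\varphi_{y_j}\le-\tfrac18|z|^2,\qquad\text{and hence}\qquad\sum_{j=1}^4\varphi_{y_j}(\infty)\le-\tfrac18r_0^2.
\end{equation}
Put $\kappa=r_0^2/100$. Fix $R\ge4$ such that $|\varphi_y(x)-\varphi_y(\infty)|\le\kappa$ for $|x|\ge R-2$ and all $y$.

We need one auxiliary weight. On the half shell $\{\frac12\le|x|\le4,\ x_3\ge0\}$, set
$$
\psi_0=-\Big(\log_2|x|-\frac12\Big)^2+\frac{x_1}{2(|x|+x_3)}.
$$
It has no critical points, because $x_1/(|x|+x_3)$ is a stereographic coordinate on each sphere. So $\psi=e^{\ell\psi_0}$ is a Euclidean Carleman weight for some large $\ell$. We have $\psi_0\le\frac12$ everywhere, $\psi_0\ge-\frac34$ for $1\le|x|\le2$, and $\psi_0\le-1$ near the two boundary spheres. Put
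$$
c_1=e^{\ell/2}-e^{-3\ell/4},\qquad c_2=e^{-3\ell/4}-e^{-\ell},\qquad\theta=\frac{c_2}{c_1+c_2}.
$$
Fix $n\ge1$ such that $\gamma=(1-\theta)^n$ satisfies $\kappa(1-\gamma)\ge3\gamma$. Put $R_*=2^{2n+1}R$ and $B_r=\{|x|<r\}$.

By compactness there is $\delta_0>0$ with the following property. If a metric is within $2\delta_0$ of the Euclidean metric in $C^1(\overline B_{R_*+1})$, with the operator norm on matrices, then:
\begin{itemize}
\item each $\varphi_y$ is a Carleman weight for it on $\overline B_{R_*}\cap\{x_3\ge0\}$;
\item for $1\le k\le2n-1$, the function $\psi(x/(2^kR))$ is a Carleman weight for it on the corresponding half shell.
\end{itemize}
This is the constant $\delta_0$ of the introduction.

A \emph{good chart} is a coordinate ball $\overline B_{R_*+1}\subset N^\circ\setminus\overline U_0$ in which some constant multiple of $g$, and some constant multiple of $h$, are within $2\delta_0$ of the Euclidean metric in $C^1$. In a good chart we set
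\begin{gather*}
O=B_{R_*}\cap\{x_3<0\},\qquad D=\overline B_{R-1}\cap\{x_3\ge\tfrac12\},\\
N_+=N\setminus\big(B_{R_*+1}\cap\{x_3<\tfrac12\}\big).
\end{gather*}
Our solutions will be allowed to have sources in $\overline O$. From now on constants may depend on the medium and on the chart, but not on $\tau$.

\subsection{A global weighted estimate}
Fix a good chart and a weight $\varphi=\varphi_y$. Define $w=e^{\tau\varphi}$ on $B_R\cap\{x_3\ge0\}$, and $w=e^{\tau(\varphi(\infty)+3\kappa)}$ on the rest of $N$. A \emph{test field} is a smooth $v=(E',H')$ on $N$ with $\tr E'=0$ on $\p N$ and $v=0$ on $O$. Writing $\cL v=(J_1,J_2)$, put
$$
\cT_\tau v=\big(\tau^{1/4}J_1,\ J_2,\ 1_{B_{R_*}}dJ_1,\ \tau^{1/4}1_{B_{R_*}}dJ_2\big).
$$

\begin{Lemma}\label{lem:global}
For large $\tau$ and all test fields,
$$
\tau^{1/2}\|wE'\|_{B_R}+\tau^{3/4}\|wH'\|_{B_R}\le C\|w\cT_\tau v\|_N.
$$
\end{Lemma}
\begin{proof}
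Let $\phi$ be one of the weights above, and let $\chi$ be a radial cutoff such that $\chi v$ is supported in its half ball or half shell. Apply Lemma~\ref{lem:carleman} to $\chi E'$ with the metric $g$, and to $\tau^{1/4}\chi H'$ with the metric $h$. Use \eqref{eq:divcurl} and add. The coupling terms are absorbed for $\tau\ge\tau_0$, and we obtain
\begin{multline}\label{eq:system}
\tau^{1/2}\|e^{\tau\phi}\chi E'\|+\tau^{3/4}\|e^{\tau\phi}\chi H'\|\\
\le C\|e^{\tau\phi}\chi\cT_\tau v\|+C\tau^{1/4}\|e^{\tau\phi}|d\chi|\,v\|.
\end{multline}

Set $S_k=\{2^kR\le|x|\le2^{k+1}R\}$ and
$$
\alpha=\|\cT_1v\|_{N\setminus B_R},\quad\alpha'=\|\cT_1v\|_{B_R},\quad m_i=\alpha+\max_{i\le k\le2n-i}\|v\|_{S_k}.
$$
Let $0\le i<k<2n-i$. Use \eqref{eq:system} with $\phi=\psi(x/(2^kR))$, and with $\chi=1$ except near the two boundary spheres of $S_{k-1}\cup S_k\cup S_{k+1}$. This gives
$$
\|v\|_{S_k}\le C(e^{c_1\tau}\alpha+e^{-c_2\tau}m_i),\qquad\tau\ge\tau_0.
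$$
Choose $\tau$ with $e^{(c_1+c_2)(\tau-\tau_0)}=m_i/\alpha$, or let $\tau\to\infty$ if $\alpha=0$. We get $m_{i+1}\le C\alpha^\theta m_i^{1-\theta}$. By (L1), $m_0\le C(\alpha+\alpha')$. Iterating, and using the choice of $\gamma$, we find for every $\tau>0$ that
\begin{equation}\label{eq:shell}
\|v\|_{S_n}\le C\alpha^{1-\gamma}(\alpha+\alpha')^\gamma\le C(e^{\kappa\tau}\alpha+e^{-3\tau}\alpha').
\end{equation}

Now use \eqref{eq:system} with $\phi=\varphi$, and with $\chi$ equal to $1$ on $B_{2^nR}$ and supported in $B_{2^{n+1}R}$. The first term on the right is at most $C\|w\cT_\tau v\|$. By \eqref{eq:shell}, the second is at most
$$
C\tau^{1/4}e^{\tau(\varphi(\infty)+\kappa)}\|v\|_{S_n}\le Ce^{\tau(\varphi(\infty)+3\kappa)}\alpha+Ce^{-\tau}\alpha'\le C\|w\cT_\tau v\|.
$$
This proves the lemma.
\end{proof}

\subsection{CGO solutions for Maxwell's equations}

\begin{Proposition}\label{prop:CGO}
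In a good chart, let $\varphi=\varphi_y$. Let $\zeta$ be a complex covector at $o$ with $\Re\zeta=d\varphi(o)$ and $\langle\zeta,\zeta\rangle_g=0$, the product being bilinear. There are smooth functions $\Theta$ and $A$, with $A$ supported in a small neighborhood of $o$, such that
$$
A(o)=1,\quad\Theta(o)=0,\quad d\Theta(o)=\zeta,\quad\Re\Theta\le\varphi-c|x-o|^2\ \text{ on }\supp A
$$
for some $c>0$, and such that the following holds. For large $\tau$ there is a smooth solution of $\cL(E,H)=0$ on $N\setminus\overline O$, with $\tr E=0$ on $\p N$, satisfying
\begin{gather}
\|e^{-\tau\varphi}(E-e^{\tau\Theta}A\,d\Theta)\|_{L^8(D)}\le C\tau^{-3/8},\quad\|e^{-\tau\varphi}H\|_{L^4(D)}\le C\tau^{-1/2},\label{eq:near}\\
|E|+|H|\le Ce^{\tau(\varphi(\infty)+3\kappa)}\quad\text{on }N_+\setminus D.\label{eq:far}
\end{gather}
If instead $\langle\zeta,\zeta\rangle_h=0$, the same holds with $E$ and $H$ interchanged in \eqref{eq:near}.
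\end{Proposition}

\begin{proof}
\emph{Step 1: phase and amplitude.} We follow H\"ormander's construction of approximate solutions \cite[Chapter~VI]{Ho}. Take normal coordinates for $g$ at $o$ in which $\zeta$ is a positive multiple of $(1,i,0)$. The real parts of the complex symmetric matrices $S$ with $S\zeta=0$ are exactly the real symmetric matrices whose first two diagonal entries sum to zero. By \eqref{eq:weight}, we can therefore choose such an $S$ with $\nabla^2\varphi(o)-\Re S$ a positive multiple of the identity. Let $\Theta$ have gradient $\zeta$ and Hessian $S$ at $o$.

The operator $\zeta\cdot\p$ maps homogeneous polynomials of degree $k+1$ onto those of degree $k$. So the remaining Taylor coefficients of $\Theta$, and those of $A$, can be chosen successively to make
$$
\langle d\Theta,d\Theta\rangle_g\qquad\text{and}\qquad2\langle d\Theta,dA\rangle_g+A\Delta_g\Theta
$$
vanish to infinite order at $o$. Borel's lemma and a cutoff give $\Theta$ and $A$.\smallskip

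\emph{Step 2: an approximate solution.} Let $X$ be a complex vector field near $o$ with $X\Theta=1$, and let $L_X$ be its Lie derivative. Define $u_0=(E_0,H_0)$ by
$$
E_0=\tau^{-1}d(e^{\tau\Theta}A),\quad *_gE_0=e^{\tau\Theta}G,\quad H_0=-i\omega e^{\tau\Theta}i_X(\tau^{-1}-\tau^{-2}L_X)G.
$$
Put $d_\tau=d+\tau\,d\Theta\wedge$. Then $L_X$ commutes with $d_\tau$, and $d_\tau i_X+i_Xd_\tau=\tau+L_X$. Hence $\cL u_0=(F_1,F_2)$, where
$$
F_1=i\omega e^{\tau\Theta}\big(\tau^{-2}L_X^2G+i_X(\tau^{-1}-\tau^{-2}L_X)d_\tau G\big),\qquad F_2=-i\omega*_hH_0.
$$
Up to terms vanishing to infinite order at $o$, we have $d_\tau G=\tau^{-1}\Delta_gA\,d\Vol_g$. The function $e^{-c\tau|x-o|^2}$ has $L^2$ norm $O(\tau^{-3/4})$. Therefore
\begin{equation}\label{eq:residual}
\|w^{-1}F_1\|\le C\tau^{-11/4},\qquad\|w^{-1}F_2\|\le C\tau^{-7/4}.
\end{equation}
The same bounds hold for all derivatives $(\tau^{-1}\p)^\alpha F_j$.\smallskip

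\emph{Step 3: the correction.} By Lemma~\ref{lem:global} and \eqref{eq:residual},
$$
|\langle v,\cL u_0\rangle|\le C\tau^{-5/2}\|w\cT_\tau v\|
$$
for all test fields. The Hahn--Banach theorem gives $1$-forms $\rho_1,\rho_2$ on $N$, and functions $q_1,q_2$ supported in $\overline B_{R_*}$, such that $\|w^{-1}\rho_j\|+\|w^{-1}q_j\|\le C\tau^{-5/2}$ and
$$
-\langle v,\cL u_0\rangle=\int_N\big(\tau^{1/4}\rho_1\wedge J_1+\rho_2\wedge J_2+q_1\,dJ_1+\tau^{1/4}q_2\,dJ_2\big).
$$
Put
$$
Z_1=\tau^{1/4}\rho_1-dq_1,\qquad Z_2=\tau^{-1/4}\rho_2-dq_2,\qquad u=u_0+(Z_1,\tau^{1/4}Z_2).
$$
Then $\langle u,\cL v\rangle=0$ for all test fields, and $u\in L^2$ near $\p N$. So $u=(E,H)$ is a weak solution of $\cL u=0$, $\tr E=0$ on $N\setminus\overline O$. It is smooth there by (L2). Outside $\overline O\cup\overline B_{R-2}$ we have $u_0=0$ and $w\le e^{\tau(\varphi(\infty)+3\kappa)}$. Hence (L2) gives \eqref{eq:far}.\smallskip

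\emph{Step 4: estimates on $D$.} The pair $(Z_1,\tau^{1/4}Z_2)$ satisfies \eqref{eq:divcurl} with $J=-(F_1,F_2)$. After dilating a ball of radius $2/\tau$ to unit size, this is a uniformly elliptic system for $Z=(Z_1,Z_2)$ with uniformly smooth coefficients. The interior estimate from $H^{-1}$ to $H^2$ gives, for concentric balls $B,B'$ of radii $1/\tau,2/\tau$ centered in $D$,
$$
\sum_{|\alpha|\le2}\|(\tau^{-1}\p)^\alpha Z\|_B\le C\tau\|(\rho,q)\|_{B'}+C\sum_{|\alpha|\le2}\|(\tau^{-1}\p)^\alpha F\|_{B'}.
$$
The weight $w$ is comparable to a constant on each $B'$. Sum the squares over a cover of bounded overlap. The weighted right side is $O(\tau^{-3/2})$. By Sobolev embedding and interpolation,
$$
\|w^{-1}Z\|_{L^p(D)}\le C\tau^{-3/p},\qquad2\le p\le\infty.
$$
Since $H_0$ and $E_0-e^{\tau\Theta}A\,d\Theta$ are $O(\tau^{-1}e^{\tau\varphi})$, the cases $p=8$ and $p=4$ give \eqref{eq:near}.

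In the chart, the equations are symmetric under $(E,g,\omega)\leftrightarrow(H,h,-\omega)$. The boundary condition and $\sigma$ entered only through (L1) and (L2). So the last assertion has the same proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}
Extend $a,b$ by zero to $N$, and let $\Sigma\subset M$ be the union of their supports. Let $W$ be the component of $N^\circ\setminus\Sigma$ containing $U_0$. Suppose that $W\ne N^\circ$. By enlarging a small coordinate ball in $W$ centered near $\p W\cap N^\circ$, we find a ball in $W$ whose boundary contains a point $p\in\Sigma\cap N^\circ$. Straighten this sphere, so that $\{t_3<0\}\subset W$ in coordinates $t$ centered at $p$. We show that $a=b=0$ near $p$, which contradicts $p\in\Sigma$.

Let $q$ be an $L^2$ Lebesgue point of $a$ with $t_3(q)>0$. Make an affine change to coordinates $x$ in which $q=o$, the plane $t_3=0$ is $x_3=\frac12$, and $g(q)$ is a multiple of the Euclidean metric. As $q\to p$, the ball $\overline B_{R_*+1}$ shrinks to $p$, and the normalized metrics become constant in $C^1$. Since the medium is weakly birefringent at $p$, the chart is good for all $q$ close to $p$. Moreover $N\setminus N_+\subset W$.

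Multiply a solution from Proposition~\ref{prop:CGO} by a cutoff that vanishes near $\overline O$ and equals $1$ near $N_+$. The result is $\cG J$ for some $J$ compactly supported in $W$. Apply Lemma~\ref{lem:runge} with a connected open set $W'\Subset W$ containing $U_0$ and $\supp J$. It shows that the solution is a uniform limit on $\Sigma$ of fields $u_f$. Hence \eqref{eq:orth} holds for these solutions.

Take any orthonormal basis at $o$. Let $(s_1,s_2,s_3)$ be a null vector with real part $c_0(1,1,1)/\sqrt3$, and put
\begin{equation}\label{eq:zetas}
\begin{aligned}
\zeta_1&=(s_1,s_2,s_3),&\zeta_2&=(s_1,-s_2,-s_3),\\
\zeta_3&=(-s_1,s_2,-s_3),&\zeta_4&=(-s_1,-s_2,s_3).
\end{aligned}
\end{equation}
These covectors are null and sum to zero. Their real parts are $c_0y_j$, where the $y_j$ form a regular tetrahedron. Insert the four corresponding solutions in \eqref{eq:orth}, and multiply by $\tau^{3/2}$.

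The integral outside $D$ is exponentially small, by \eqref{eq:peak}, \eqref{eq:far} and $12\kappa<r_0^2/8$. On $D$ we have $\Psi:=\sum\varphi_{y_j}\le-c|x-o|^2$. By \eqref{eq:near}, the magnetic term on $D$ is $O(\tau^{3/2-2})$. For the electric term, note that
$$
\|ae^{\tau\Psi}\|_D=O(\tau^{-3/4}),\qquad\|e^{\tau(\Theta_j-\varphi_{y_j})}A_j\,d\Theta_j\|_{L^8}=O(\tau^{-3/16}).
$$
The first bound holds because $o$ is a Lebesgue point. By \eqref{eq:near} and H\"older's inequality, replacing each $E_j$ by $e^{\tau\Theta_j}A_j\,d\Theta_j$ causes an error $O(\tau^{-3/16})$.

The phase $\sum\Theta_j$ vanishes to second order at $o$, and its Hessian $S$ has negative definite real part. Substituting $x=o+\tau^{-1/2}x'$, we find that the remaining integral converges to a positive multiple of
$$
a(q)(\zeta_1,\zeta_2,\zeta_3,\zeta_4)\int_{\R^3}e^{x'\cdot Sx'/2}\,dx'.
$$
The Gaussian integral is nonzero. Thus $a(q)(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=0$.

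This expression is a homogeneous polynomial in $(s_1,s_2,s_3)$. It vanishes at infinitely many points of the projective null conic, and so on the whole conic. For $(s_1,s_2,s_3)=(1,i\cos\vartheta,i\sin\vartheta)$, the symmetric products are
$$
\zeta_1\zeta_2=I-n_-\otimes n_-,\qquad\zeta_3\zeta_4=I-n_+\otimes n_+,\qquad n_\pm=(0,\pm\sin\vartheta,\cos\vartheta).
$$
As $\vartheta$ and the basis vary, $(n_-,n_+)$ runs over all pairs of unit vectors. The tensors $I-n\otimes n$ span $\Sym^2$, so $a(q)=0$. Hence $a=0$ almost everywhere near $p$.

Repeat the argument at Lebesgue points of $b$, normalizing $h(q)$ and using the magnetic solutions of Proposition~\ref{prop:CGO}. For $q$ close to $p$ we now have $a=0$ on $D$, so the electric term is exponentially small. We obtain $b=0$ near $p$, the desired contradiction. Therefore $W=N^\circ$ and $a=b=0$.\qed

\section{Proof of Theorem~\ref{thm:main}: Part II}\label{sec:II}

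\begin{Lemma}\label{lem:last}
Let $(M,g,h)$ be weakly birefringent. If susceptibilities $a,b$ of order $m\ge2$ satisfy \eqref{eq:energy}, then $a=b=0$.
\end{Lemma}
\begin{proof}
Regard $a$ as the complex $2m$-linear form $a(\xi_1\cdots\xi_m,\overline\xi_{m+1}\cdots\overline\xi_{2m})$, and likewise $b$. Polarize \eqref{eq:energy} and use $u_{\overline f}=(\overline{E_f},-\overline{H_f})$. We get
$$
\int_M\big[a(E_1,\dots,E_{2m})+(-1)^mb(H_1,\dots,H_{2m})\big]=0
$$
for all solutions with traces in $\cF$. Fix $m-2$ solutions in each of the two groups of arguments, and apply Theorem~\ref{thm:density} to the other four. Each of the two terms then vanishes pointwise. The values of the $E_j$ and $H_j$ at an interior point are arbitrary, so $a=b=0$.
\end{proof}

Pull back the second medium by the diffeomorphism $\Phi$ of Section~\ref{sec:I}. The linear electric fields of the two media then coincide. By Proposition~\ref{prop:power}, the identity \eqref{eq:energy} holds with $a=\beta_1-\Phi^*\beta_2$ and $b=0$. Lemma~\ref{lem:last} gives $\Phi^*\beta_2=\beta_1$, which proves (i).

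In case (ii) we have shown that $c=1$. So the two media share $M,g,h,\beta$ and $\Lambda$. By induction on $m\ge2$, Proposition~\ref{prop:next} and Lemma~\ref{lem:last} show that they share $a_m$ and $b_m$. This completes the proof of Theorem~\ref{thm:main}. The same induction with $\beta=0$ proves Corollary~\ref{cor:kerr}.\qed

\appendix
\section{Jets of solutions of linear Maxwell equations}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
\emph{From local to global solutions.} Suppose that smooth solutions of \eqref{eq:lin}, with $\tr E=0$ on $\p M$, are given near distinct points $x_1,\dots,x_n\in M$. Form $N$ by modifying $\Gamma$ away from these points. Cut off the local solutions, and apply Lemma~\ref{lem:runge} with $W$ the complement in $N^\circ$ of small closed balls or half balls about the $x_i$. It follows that their jets of any fixed order are limits of jets of fields $u_f$. The latter jets form a finite-dimensional vector space, which is closed. So a single $u_f$ has the given jets at all the $x_i$.\smallskip

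\emph{Local solutions.} In coordinates centered at the point in question, let $g_r,h_r$ have coefficients $g_{ij}(rx),h_{ij}(rx)$. For an interior point let $U$ be the unit ball. For a boundary point let $U\subset\{x_3>0\}$ be a smooth bounded convex domain whose boundary agrees with $\{x_3=0\}$ near $0$.

Let $I$ be the radial homotopy operator centered at $0$, so that $dIF=F$ for closed $2$-forms $F$. Define $\mathcal K_gF=IF-d\phi$ and $\mathcal K_hF=IF-d\phi'$ by solving the Dirichlet and Neumann problems
$$
d*_{g_r}\mathcal K_gF=0,\quad\phi|_{\p U}=0;\qquad d*_{h_r}\mathcal K_hF=0,\quad\tr(*_{h_r}\mathcal K_hF)=0.
$$
By Schauder theory, these operators are bounded on $C^{2,1/2}(\overline U)$ uniformly for small $r$. Let $p_r,q_r$ be harmonic for $g_r,h_r$, with boundary values $p,q$. For small $r$, a Neumann series solves
$$
E=dp_r+ir\omega\,\mathcal K_g*_{h_r}H,\qquad H=dq_r-ir\omega\,\mathcal K_h*_{g_r}E
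$$
in the space of $C^{2,1/2}$ pairs with $d*_{g_r}E=d*_{h_r}H=0$. The solution tends to $(dp,dq)$ in $C^2$ as $r\to0$. The forms with coefficients $r^mE_i(x/r)$ and $r^mH_i(x/r)$ solve \eqref{eq:lin}, and their $m$-jets at $0$ tend to that of $(dp,dq)$. Since the space of jets is closed, this proves (a).

At a boundary point take $p=x_3$ and $q=0$. Then $\tr(*_{h_r}H)=0$. The operator $I$ commutes with pullback to $\{x_3=0\}$, so $\tr E=0$ near $0$. For small $r$ we obtain a local solution whose electric field at $0$ is a nonzero conormal.\smallskip

\emph{Proof of} (b). Suppose that $\sum_iE_f(X_i)=0$ for all $f\in\cF$, where $X_i\in T_{x_i}M\otimes\C$. By the two steps above, $X_i=0$ at interior points, and $X_i$ is tangent to $\p M$ at boundary points. The relation reduces to $\sum_if(X_i)=0$, so $X_i=0$ when $x_i\in\Gamma$. At points of $\p M\setminus\Gamma$, tangent vectors give the zero functional. This proves both assertions of (b).
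\end{proof}

\end{document}
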